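\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Critical configurations of the logarithmic energy on the sphere]{Finiteness of the critical configurations of the logarithmic energy for up to eleven points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $N\le11$ the logarithmic energy of $N$ points on the two-sphere, the function of Smale's seventh problem, has finitely many critical configurations up to rotation. This was known for $N\le6$, by Gr\"obner bases. For points with positive weights, that is, for equilibria of point vortices of one sign, we prove finiteness for all weights when $N\le7$. For every $N$ we prove it for all but finitely many values of one weight, the others being arbitrary. An infinite family would give a complex curve of solutions. At certain places of this curve the points and their antipodes split into two groups. Each splitting imposes a quadratic relation on the weights, and the splittings must balance over the curve. These two conditions suffice except for nine and ten equal weights, where we exclude the remaining splittings by obstructions of the first and second order. The proofs use no computer. For $N\ge12$ equal weights the question remains open.
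\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mathbf x_1,\dots,\mathbf x_N$ be distinct points of the unit sphere $S^2\subset\R^3$, with positive weights $m_1,\dots,m_N$. They form a \emph{critical configuration} if they are a critical point, on $(S^2)^N$, of the logarithmic energy
\begin{equation}\label{eq:E}
E=-\sum_{k<l}m_km_l\log|\mathbf x_k-\mathbf x_l| .
\end{equation}
These are the equilibria of point vortices with circulations $m_k$ on the sphere. For equal weights the minima of $E$ are the elliptic Fekete points, which Smale's seventh problem \cite{Sma98} asks to approximate in energy. Rotations preserve $E$. The question we study is whether there are finitely many critical configurations up to rotation. It is the counterpart, for this energy, of Smale's sixth problem on central configurations.

For equal weights, the minima have been determined for a few values of $N$, among them $5$, $6$, $8$ and $12$ \cite{DLT02,KY97,KLT26,And96}. Less is known about the set of all critical configurations. Armentano, Bentancur, Carrasco, Fiori, Vald\'es and Velasco \cite{ABC25} determined it for $N\le6$ by Gr\"obner bases, and it is finite there. We know of no published finiteness result for $N\ge7$. For vortices in the plane, Hampton and Moeckel \cite{HM09} proved finiteness of the relative equilibria for four positive circulations, Yu and Zhu \cite{YZ25} for five, and Xue \cite{Xue26} for any number of generic circulations. A statement for generic weights says nothing about equal weights. We prove three theorems.

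\begin{theorem}\label{thm:equal}
For equal weights and $N\le11$ there are finitely many critical configurations up to rotation.
\end{theorem}

\begin{theorem}\label{thm:seven}
For $N\le7$ and all positive weights there are finitely many critical configurations up to rotation.
\end{theorem}

\begin{theorem}\label{thm:one}
Let $N\ge2$ and $m_1,\dots,m_{N-1}>0$ be arbitrary. There is a set of at most $4^N$ elements of $\Q(m_1,\dots,m_{N-1})$ such that, for every $m_N>0$ outside it, there are finitely many critical configurations up to rotation.
\end{theorem}

In particular there are finitely many configurations of elliptic Fekete points, up to rotation, for $N\le11$. We do not prove finiteness for $N\ge12$ equal weights. Remark~\ref{rem:12} says what is missing for $N=12$.

\subsection*{The method}
We argue by contradiction on a complex curve of solutions and study its degenerations, as Hampton and Moeckel \cite{HM06} and Albouy and Kaloshin \cite{AK12} did for central configurations. There are three steps.

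\emph{Cuts.} We represent each point by two numbers, its stereographic coordinate and that of its antipode. At a place of the curve these $2N$ functions span a tree, and each bounded edge of the tree cuts them into two groups. Summing the equations over one group gives a quadratic relation among the weights (\S\ref{ss:identities}). The sum of these relations over the edges, weighted by length, is the spherical form of the residue relation of \cite{Xue26}. Sums of force equations over the classes of a valuation are used by Liu and Liu \cite{LL26} for Newtonian bodies.

\emph{Balancing.} A squared distance has as many zeros as poles on the curve. This gives linear relations among the cuts at all places together, a technique used in this form by Tomar \cite{Tom26} for five bodies. The distance from one point to the antipode of another gives in addition an inequality (\S\ref{ss:balancing}). These facts suffice for Theorems~\ref{thm:seven} and~\ref{thm:one}, and for Theorem~\ref{thm:equal} when $N\ne9,10$.

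\emph{Obstructions.} For $N=9$ and $N=10$ the cuts can balance. As in \cite{Tom26}, we then expand an Euler identity beyond its leading term. The limit of each group is an equilibrium of the kind studied by Stieltjes \cite[\S\S6.7--6.8]{Sze75}. For an isolated cut, the term of first order imposes a relation between the two limits. We show that it fails, in the main case at the prime $13$. For two adjacent cuts this term vanishes, and we use the next one.

\subsection*{Organization}
Section~\ref{sec:setup} introduces the equations, the curve and its cuts. Section~\ref{sec:cuts} derives the weight conditions and the balancing. Section~\ref{sec:equal} lists the cuts for equal weights and treats $N=11$. Sections~\ref{sec:first} and~\ref{sec:second} contain the obstructions for $N=9$ and $N=10$, and \S\ref{sec:proof} concludes the proofs.

\section{Critical configurations and curves of them}\label{sec:setup}

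\subsection{The equations}\label{ss:equations}
After a rotation no point is at a pole. Let $z_k\in\C^*$ be the stereographic coordinate of $\mathbf x_k$, and $w_k=-1/\bar z_k$ that of $-\mathbf x_k$. For $\sigma_{kl}=\frac14|\mathbf x_k-\mathbf x_l|^2$ we have
\begin{equation}\label{eq:sigma}
\sigma_{kl}=\frac{(z_k-z_l)(w_k-w_l)}{(z_k-w_k)(z_l-w_l)},\qquad
1-\sigma_{kl}=\frac{(z_k-w_l)(w_k-z_l)}{(z_k-w_k)(w_l-z_l)} .
\end{equation}
We call $z_k$ and $w_k$ the \emph{$z$-end} and the \emph{$w$-end} of the index $k$. There are $2N$ labelled ends. With $M=\sum_km_k$, define symmetric coefficients by
\[
c(z_k,z_l)=c(w_k,w_l)=m_km_l,\qquad c(z_k,w_l)=0\qquad(k\ne l),\qquad c(z_k,w_k)=-m_k(M-m_k).
\]
Two ends are \emph{coupled} if their coefficient is not zero. Coupled ends have different values, and in all sums below only coupled pairs appear. Up to an additive constant, $E=-\frac12\sum_{k<l}m_km_l\log\sigma_{kl}$. Since $w_k$ is a holomorphic function of $\bar z_k$ with nonzero derivative, we may differentiate in $z_k$ and $w_k$ separately. So the configuration is critical if and only if
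\begin{equation}\label{eq:force}
\sum_{b\ne a}\frac{c(a,b)}{a-b}=0\qquad\text{for every end }a .
\end{equation}
Moreover $\sum_{b\ne a}c(a,b)=0$ for every $a$. Together with $(a^{-1}-b^{-1})^{-1}=a-a^2/(a-b)$, this shows that \eqref{eq:force} is invariant under M\"obius transformations, over any field containing $\C$. If an end is sent to $\infty$, we drop its equation and the terms in which it occurs.

\subsection{The curve}\label{ss:curve}

\begin{lemma}\label{lem:curve}
Suppose that there are infinitely many critical configurations up to rotation. Then there are a compact connected Riemann surface $C$ and meromorphic functions $z_k,w_k$ on it such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item coupled ends are different functions, and \eqref{eq:force} holds;
\item some $\sigma_{kl}$ is not constant;
\item if $\sigma_{kl}\equiv1$, then $z_k\equiv w_l$ and $w_k\equiv z_l$.
\end{enumerate}
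\end{lemma}

\begin{proof}
The critical configurations that avoid the poles form a semialgebraic set. The numbers $\sigma_{kl}$ determine a configuration up to $O(3)$, so some $\sigma_{kl}$ takes infinitely many values on this set. The set is a finite union of Nash cells \cite[\S2.9]{BCR98}. Hence it contains a real-analytic semialgebraic arc on which $\sigma_{kl}$ is not constant. Along the arc the $z_k$ and $w_k$ are analytic functions, algebraic in the parameter. They generate a field of transcendence degree one over $\C$, and we let $C$ be its smooth projective model. Then (a) and (b) hold. If $\sigma_{kl}\equiv1$, the points $\mathbf x_k$ and $\mathbf x_l$ are antipodal along the arc, which gives (c).
\end{proof}

Until \S\ref{sec:proof} we fix such a curve $C$, with function field $K$. A \emph{coordinate} is the result of applying a M\"obius transformation over $K$ to all the ends. We call the pair $kl$ \emph{antipodal} if $\sigma_{kl}\equiv1$. By (a) and (c), each index lies in at most one antipodal pair.

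\subsection{Places and cuts}\label{ss:places}
Let $P$ be a point of $C$, which we also call a place, with valuation $\val_P$.

\begin{definition}\label{def:cut}
A \emph{cut} at $P$, of \emph{length} $\ell>0$, is a partition of the ends into two \emph{sides} $D$ and $D^*$ such that, in some coordinate,
\[
a=\tau x_a\quad(a\in D),\qquad 1/b=y_b\quad(b\in D^*),\qquad \val_P\tau=\ell .
\]
Here the $x_a$ and $y_b$ are regular at $P$, the values $x_a(P)$ are not all equal, and the values $y_b(P)$ are not all equal.
\end{definition}

The change of coordinate $\zeta\mapsto\tau/\zeta$ exchanges the two sides. We call the numbers $x_a(P)$ and $y_b(P)$ the \emph{limits} of the ends. The cuts at $P$ are the bounded edges of the metric tree spanned by the ends, or equivalently the nodes of the stable pointed curve to which they degenerate \cite[Ch.~II, \S1]{Ser80}, \cite{GHP88}. There are finitely many cuts on $C$ in all. We use two standard properties of this tree.
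\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If the four differences are not identically zero, the valuation at $P$ of
\[
\frac{(a-a')(b-b')}{(a-b)(a'-b')}
\]
is the total length of the cuts that separate $\{a,a'\}$ from $\{b,b'\}$, minus the total length of those that separate $\{a,b\}$ from $\{a',b'\}$.
\item If two ends in a side $D$ are different functions with the same limit, then the set of all ends in $D$ with that limit is a side of another cut at $P$.
\end{enumerate}

\section{Weight conditions and balancing}\label{sec:cuts}

A side $D$ divides the indices into four sets:
\begin{align*}
A&=\{k:z_k\in D,\ w_k\in D^*\},& I&=\{k:z_k,w_k\in D\},\\
B&=\{k:w_k\in D,\ z_k\in D^*\},& J&=\{k:z_k,w_k\in D^*\}.
\end{align*}
Passing to the other side exchanges $A$ with $B$ and $I$ with $J$. The cut is \emph{essential} if $I$ and $J$ are both nonempty. For a set $S$ of indices put
\[
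m(S)=\sum_{k\in S}m_k,\qquad e(S)=\sum_{k<l,\ k,l\in S}m_km_l .
\]

\subsection{The identities at a cut}\label{ss:identities}
In the coordinate of Definition~\ref{def:cut}, equation \eqref{eq:force} for $a\in D$ reads
\begin{equation}\label{eq:side}
\sum_{a'\in D\setminus\{a\}}\frac{c(a,a')}{x_a-x_{a'}}=\tau\sum_{b\in D^*}\frac{c(a,b)\,y_b}{1-\tau x_ay_b}.
\end{equation}

\begin{lemma}\label{lem:cut}
At every cut:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $e(A)+e(B)=m(I)\,m(J)$;
\item $|I|\ne1$ and $|J|\ne1$;
\item $\sum_{a\in D,\,b\in D^*}c(a,b)\,\big(x_a(P)-x_0\big)\,y_b(P)=0$ for every $x_0\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We multiply \eqref{eq:side} by $x_a$ and sum over $D$. This gives the Euler identity
\begin{equation}\label{eq:euler}
\sum_{\{a,a'\}\subset D}c(a,a')=\sum_{a\in D,\,b\in D^*}c(a,b)\,\frac{\tau x_ay_b}{1-\tau x_ay_b}.
\end{equation}
The left side is a constant and the right side vanishes at $P$. So both vanish identically. The left side equals
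\[
e(I\cup A)+e(I\cup B)-\sum_{k\in I}m_k(M-m_k)=e(A)+e(B)-m(I)\,m(J),
\]
which proves (a). Dividing the right side by $\tau$ and evaluating at $P$ gives (c) for $x_0=0$. The sum of the equations \eqref{eq:side} without multipliers gives, in the same way, $\sum c(a,b)y_b(P)=0$. This proves (c) for all $x_0$.

Suppose that $I=\{k\}$, and sum \eqref{eq:side} over the $z$-ends in $D$ only. On the left everything cancels except $c(z_k,w_k)/(x_{z_k}-x_{w_k})$, which does not vanish at $P$. The right side does. So $|I|\ne1$, and $|J|\ne1$ by the symmetry of the sides.
\end{proof}

Thus an essential cut has $|I|,|J|\ge2$. Since the weights are positive, a cut that is not essential has $|A|,|B|\le1$.

\subsection{Balancing}\label{ss:balancing}
For a pair $kl$ we add up the lengths of essential cuts over all places of $C$, in three ways:
\begin{itemize}
\item $L^+_{kl}$ is the sum over the cuts with $k,l$ both in $A$ or both in $B$;
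\item $L^-_{kl}$ is the sum over the cuts with one of $k,l$ in $A$ and the other in $B$;
\item $L^\infty_{kl}$ is the sum over the cuts with one of $k,l$ in $I$ and the other in $J$.
\end{itemize}

\begin{proposition}\label{prop:balance}
The curve $C$ has an essential cut. For every pair, $L^+_{kl}=L^\infty_{kl}$. For every pair that is not antipodal, $L^-_{kl}\le L^\infty_{kl}$.
\end{proposition}

\begin{proof}
We apply (T1) to \eqref{eq:sigma}. A cut of length $\ell$ contributes $\ell$ to $\val_P\sigma_{kl}$ if $k,l$ lie both in $A$ or both in $B$. It contributes $-\ell$ if one lies in $I$ and the other in $J$, and $0$ otherwise. Cuts that are not essential therefore contribute nothing. As some $\sigma_{kl}$ is not constant, there is an essential cut. As $\sum_P\val_P\sigma_{kl}=0$, we obtain $L^+_{kl}=L^\infty_{kl}$.

If $kl$ is not antipodal, then $1-\sigma_{kl}\not\equiv0$. A cut contributes $\ell$ to its valuation if one of $k,l$ lies in $A$ and the other in $B$. It contributes $-\ell$ if one lies in $I$ and the other in $J$, and $0$ otherwise. The contributions of the cuts that are not essential are nonnegative. Summing over $P$ gives the inequality.
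\end{proof}

\section{Types of cuts for equal weights}\label{sec:equal}

In \S\S\ref{sec:equal}--\ref{sec:second} all weights are $1$, and we put $n=N-1$. The \emph{type} of an essential cut is $(|A|,|B|;|I|,|J|)$. The equations are invariant under the exchange of the $z$-ends with the $w$-ends. Using this exchange and that of the sides, we write types with $|A|\ge|B|$ and $|I|\le|J|$. The \emph{size} of a side is the pair $(p,q)$ of the numbers of its $z$-ends and $w$-ends.

\begin{lemma}\label{lem:types}
For $N\le8$ there is no essential cut. For $9\le N\le11$ every essential cut has one of the types in Table~\ref{tab:types}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{@{}cccc@{}}
\toprule
$N$ & type & size of $D$ & size of $D^*$\\
\midrule
$9$ & $(3,2;2,2)$ & $(5,4)$ & $(4,5)$\\
$9$ & $(4,0;2,3)$ & $(6,2)$ & $(3,7)$\\
$10$ & $(4,1;2,3)$ & $(6,3)$ & $(4,7)$\\
$11$ & $(3,3;2,3)$ & $(5,5)$ & $(6,6)$\\
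\bottomrule
\end{tabular}
\medskip
\caption{The essential cuts for at most eleven equal weights.}\label{tab:types}
\end{table}

\begin{proof}
By Lemma~\ref{lem:cut}, $\binom{|A|}2+\binom{|B|}2=|I||J|$ with $|I|,|J|\ge2$. The left side is $4$ only for $(|A|,|B|)=(3,2)$. It is $6$ only for $(4,0)$, $(4,1)$ and $(3,3)$. If $|I|+|J|=6$, the right side is $8$ or $9$. Then $|A|+|B|\le5$, and the left side is at most $6$ or equal to $10$. If $|I|+|J|\ge7$, the right side is at least $10$ and the left side is at most $6$.
\end{proof}

\begin{proposition}\label{prop:eleven}
For $N=11$ the curve $C$ does not exist.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curve}(c), at any cut an antipodal pair lies in $I$, lies in $J$, or joins $A$ to $B$. At an essential cut six pairs join $I$ to $J$, and none of them is antipodal. Nine pairs join $A$ to $B$, and at most three of them are antipodal. We sum the inequalities $L^-_{kl}\le L^\infty_{kl}$ over the pairs that are not antipodal. It follows that at every essential cut exactly three antipodal pairs join $A$ to $B$. So an index without an antipodal partner never lies in $A\cup B$.

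Now take one essential cut, with $|J|=3$. Since $|J|$ is odd, some $k\in J$ has no antipodal partner. For $l\in I$ we have $L^\infty_{kl}>0=L^+_{kl}$, against Proposition~\ref{prop:balance}.
\end{proof}

\section{The obstruction of the first order}\label{sec:first}

In this section and the next, $N$ is $9$ or $10$. We call a side \emph{simple} if its coupled ends have different limits.

\begin{lemma}\label{lem:simple}
Let $D$ be a side of an essential cut that is not simple, and put $q=N-7$. Up to the exchange of $z$ and $w$, the side $D$ has size $(7,q+1)$. It contains a side $D'$ of size $(6,q)$ of another essential cut, formed by the ends of $D$ with a given limit.
\end{lemma}

\begin{proof}
By (T2) there is a side $D'\subsetneq D$, formed by the ends with a given limit, that contains two coupled ends. Its set $J$ contains that of $D$. If its set $I$ were empty, it would have $|A|\ge2$ or $|B|\ge2$, against Lemma~\ref{lem:cut}(a). So its cut is essential. Comparing the sizes in Table~\ref{tab:types}, in both orders, leaves only the stated case.
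\end{proof}

In particular every side with $|I|=2$ is simple. An end in a side is \emph{free} if the other end of its index lies in the other side. On a simple side we may evaluate \eqref{eq:side} at $P$. Writing the limits with the names of the ends, we obtain
\begin{equation}\label{eq:limit}
\sum_{z_l\in D,\ l\ne k}\frac1{z_k-z_l}=F_k\quad(z_k\in D),\qquad
\sum_{w_l\in D,\ l\ne k}\frac1{w_k-w_l}=-F_k\quad(w_k\in D).
\end{equation}
Here $F_k=n/(z_k-w_k)\ne0$ for $k\in I$, and $F_k=0$ at a free end. This system is invariant under affine maps of $\C$.

\subsection{Sides with $|I|=2$}\label{ss:two}
Put $h_r=\binom r2$, and let $\xi_\pm>0$ be given by $\xi_\pm^2=75\pm150/\sqrt7$.

\begin{lemma}\label{lem:two}
Let $D$ be a side of an essential cut, of size $(p,q)$ and with $I=\{1,2\}$. After an affine map its limits satisfy
\[
z_1=-z_2=h_p,\qquad w_2=-w_1=h_q,\qquad z_1-w_1=2n .
\]
If $D$ has $r$ ends of one kind, the limits of the free ones are then as follows.
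\[
\begin{array}{c|ccccc}
r&2&3&4&5&6\\ \hline
&\text{none}&0&\pm\sqrt{36/5}&0,\ \pm\sqrt{300/7}&\pm\xi_+,\ \pm\xi_-
\end{array}
\]
\end{lemma}

\begin{proof}
Summing \eqref{eq:limit} over the $z$-ends gives $F_1+F_2=0$, that is, $z_1+z_2=w_1+w_2$. Summing with the multipliers $z_k$, and then with $w_k$, gives $F_1(z_1-z_2)=h_p$ and $F_1(w_2-w_1)=h_q$. We normalize $F_1=\frac12$ and $z_1+z_2=0$, and obtain the first statement.

Let $T$ be the monic polynomial whose roots are the $r$ limits of one kind. By \eqref{eq:limit}, $T''$ vanishes at the $r-2$ free ones. Hence $(x^2-h_r^2)T''=r(r-1)T$, which determines $T$. For $r=3,4,5,6$ the quotient $T/(x^2-h_r^2)$ is
\[
x,\qquad x^2-\tfrac15h_4^2,\qquad x^3-\tfrac37h_5^2\,x,\qquad x^4-\tfrac23h_6^2\,x^2+\tfrac1{21}h_6^4 .\qedhere
\]
\end{proof}

We call this the \emph{standard form} of the side. In it the limits of the $z$-ends sum to zero, and so do those of the $w$-ends. For $k\in A\cup B$ let $x_k$ and $y_k$ be the limits of its ends in $D$ and in $D^*$. If $D$ is in standard form, only the coefficients $c(z_k,w_k)=-n$ survive in Lemma~\ref{lem:cut}(c). We obtain
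\begin{equation}\label{eq:obs}
\sum_{k\in A\cup B}x_ky_k=0 .
\end{equation}
As $\sum x_k=0$, this relation is invariant under affine maps of the $y_k$.

\begin{proposition}\label{prop:32}
There is no cut of type $(3,2;2,2)$.
\end{proposition}

\begin{proof}
We put both sides in standard form. The sum over $A$ in \eqref{eq:obs} is $\pm300/7$ or $\pm600/7$. The sum over $B$ is $\pm72/5$. These do not cancel.
\end{proof}

\subsection{Sides with three pairs of ends}\label{ss:three}

\begin{proposition}\label{prop:simple}
There is no cut of type $(4,0;2,3)$ or $(4,1;2,3)$ with both sides simple.
\end{proposition}

\begin{proof}
Suppose that there is one. The side $D^*$ has seven $w$-ends, of which the four with index in $A$ are free. We translate their limits so that the four free ones, $y_1,\dots,y_4$, sum to zero. Let
\[
R=y^4+R_2y^2+R_3y+R_4,\qquad W=y^3+W_1y^2+W_2y+W_3
\]
have as roots the limits of the four free $w$-ends and of the other three, respectively. We derive an algebraic number $\gamma$ from the seven $w$-ends and \eqref{eq:obs}, and show that it is incompatible with the equations of the $z$-ends.

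\emph{Step 1: the free $w$-ends.} By \eqref{eq:limit}, $R$ divides $WR''+2W'R'$. The quotient is $36y+28W_1$. Comparing the remaining coefficients gives
\begin{equation}\label{eq:RW}
\begin{gathered}
10W_2=11R_2,\qquad 2W_3=5R_3+3R_2W_1,\qquad 60R_4=11R_2^2-40R_3W_1,\\
R_3\,(27R_2+70W_1^2)=8R_2^2W_1 .
\end{gathered}
\end{equation}
In terms of $W$ alone the last relation is
\begin{equation}\label{eq:W}
(11W_3-15W_1W_2)(27W_2+77W_1^2)=200\,W_1W_2^2 .
\end{equation}

\emph{Step 2: the obstruction.} If $B$ is not empty, its element has $x_k=0$ by Lemma~\ref{lem:two}. So, after a renumbering, \eqref{eq:obs} reads $\xi_+(y_1-y_2)+\xi_-(y_3-y_4)=0$. As $\sum y_k=0$, this is
\[
(\xi_++\xi_-)(y_1+y_3)=-(\xi_+-\xi_-)(y_1+y_4).
\]
The numbers $(\xi_+\pm\xi_-)^2$ have sum $300$ and product $300^2/7$. Hence two of the three numbers $\theta_i=(y_1+y_{i+1})^2$ satisfy $(\theta_i+\theta_j)^2=7\theta_i\theta_j$. The $\theta_i$ are the roots of the resolvent cubic of $R$, with elementary symmetric functions
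\[
s_1=-2R_2,\qquad s_2=R_2^2-4R_4,\qquad s_3=R_3^2 .
\]
Therefore
\begin{equation}\label{eq:L}
0=\prod_{i<j}\big((\theta_i+\theta_j)^2-7\theta_i\theta_j\big)=s_1^2s_2^2-7s_1^3s_3-7s_2^3+54s_1s_2s_3-216s_3^2 .
\end{equation}
If $R_2=0$, then \eqref{eq:RW} gives $R_3W_1=0$ and $R_4=0$, and \eqref{eq:L} gives $R_3=0$. This is impossible, because $R$ has simple roots. So $R_2\ne0$ and $W_2\ne0$. Put $\gamma=10R_3W_1/R_2^2$, which does not change when the limits are rescaled. By \eqref{eq:RW},
\[
s_2=\tfrac4{15}(1+\gamma)R_2^2,\qquad s_3=\tfrac1{270}\gamma(8-7\gamma)R_2^3 ,
\]
where the second formula comes from multiplying the last relation of \eqref{eq:RW} by $R_3$. Now \eqref{eq:L} becomes
\[
\tfrac2{3375}R_2^6\,(8-7\gamma)\,\varphi(\gamma)=0,\qquad \varphi(\gamma)=35\gamma^3-188\gamma^2+234\gamma+32 .
\]
In particular $\gamma\ne0$, so that $W_1\ne0$. The last relation of \eqref{eq:RW} then gives $27R_2+70W_1^2\ne0$ and
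\begin{equation}\label{eq:gamma}
8-7\gamma=\frac{216R_2}{27R_2+70W_1^2}\ne0 .
\end{equation}
Hence $\varphi(\gamma)=0$. The cubic $\varphi$ has no root modulo $3$, so it is irreducible over $\Q$. The norm of $8-7\gamma$ is thus $7^3\varphi(\frac87)/35=1040=80\cdot13$. Consequently the $13$-adic valuation has an extension $\nu$ to $\overline\Q$ with
\begin{equation}\label{eq:nu}
\nu(8-7\gamma)>0 .
\end{equation}

\emph{Step 3: the $z$-ends.} For $t\in J$ let $u_t$ and $v_t$ be the limits of $z_t$ and $w_t$, in an affine coordinate that we now choose anew. Put $\Pi(u)=\prod_{t\in J}(u-u_t)$. The equations \eqref{eq:limit} of the $z$-ends express $F_t$ in terms of their limits, and then $v_t=u_t-n/F_t$. Multiplying the equations of the $w$-ends by $w_k^2$ and summing shows that the seven limits have the sum $-\frac16\sum_tF_tv_t^2$. This locates the mean of the four free ones, and so determines $W$.

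Let $N=9$. We translate so that $\Pi=u^3+3gu+g'$. Then
\[
F_t=\frac{3u_t}{\Pi'(u_t)},\qquad v_t=-7u_t-\frac{8g}{u_t},
\]
and $g'\ne0$ because $F_t\ne0$. If $g=0$, the $v_t$ form an equilateral triangle centred at $0$, and the free limits have mean $0$. This gives $W_2=0$, which is excluded. So we may rescale to $g'=2g^2$. Then $\sum v_t=12$ and $-\sum F_tv_t^2=96$, so the free limits have mean $1$. The roots of $W$ are the $v_t-1$. With $\delta=g+1$ we obtain
\[
W_1=-9,\qquad W_2=-21\delta,\qquad W_3=\delta(675-686\delta).
\]
Here $\delta\ne0$, and \eqref{eq:W} reduces to
\begin{equation}\label{eq:d9}
343\delta^2-3918\delta+2295=0 .
\end{equation}

Let $N=10$. There is one free $z$-end. We translate so that its limit $\eta$ equals $\sum u_t$. Its equation is $\Pi'(\eta)=0$, so that $\Pi=u^3-\eta u^2-\eta^2u-g'$. Then
\[
F_t=\frac{6u_t}{\Pi'(u_t)},\qquad 2v_t=-7u_t+\frac{3\eta^2}{u_t}+6\eta ,
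\]
and again $g'\ne0$. As before, $\eta=0$ gives $W_2=0$. So we rescale to $\eta=1$, and define $\delta$ by $g'=3/(8\delta-3)$. In the coordinate $2v-2+\delta$ the three limits are $-7u_t+3/u_t+4+\delta$. Their sum and the sum of all seven both equal $8-5\delta$. They are therefore the roots of $W$, and
\[
W_1=5\delta-8,\qquad W_2=\delta(32-13\delta),\qquad W_3=\frac{\delta\,(56\delta^3-213\delta^2-1144\delta+3200)}{8\delta-3}.
\]
Here $\delta\ne0$, and \eqref{eq:W} reduces to
\begin{multline}\label{eq:d10}
(8416\delta^3-36948\delta^2+30016\delta+23680)(1574\delta^2-5296\delta+4928)\\
-200\,\delta(5\delta-8)(8\delta-3)(13\delta-32)^2=0 .
\end{multline}
This quintic has leading coefficient $2^{15}\cdot3\cdot11^2$ and constant term $2^{13}\cdot5\cdot7\cdot11\cdot37$.

\emph{Step 4: the prime $13$.} The polynomials \eqref{eq:d9} and \eqref{eq:d10} have integer coefficients, and their first and last coefficients are prime to $13$. So $\nu(\delta)=0$. In both cases it follows that $\nu(W_1)\ge0$ and $\nu(R_2)=\nu(W_2)=0$. Then \eqref{eq:gamma} gives $\nu(8-7\gamma)\le0$, against \eqref{eq:nu}.
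\end{proof}

\section{The obstruction of the second order}\label{sec:second}

\begin{proposition}\label{prop:chain}
For $N=9$ and $N=10$, both sides of every essential cut are simple.
\end{proposition}

\begin{proof}
Otherwise let $D'\subset D$ be as in Lemma~\ref{lem:simple}, with $q=N-7\in\{2,3\}$. We write $o(1)$ for functions that vanish at $P$.

\emph{Step 1: a normal form.} The set $D\setminus D'$ consists of two ends $z_k$ and $w_l$. We use the functions $x_a$ of the side $D$ as a coordinate, translated so that the ends of $D'$ tend to $0$. Then $z_k$ and $w_l$ have nonzero limits $u$ and $v$.

Suppose that $k\ne l$. The number $|I|$ is $2$ for $D'$ and $3$ for $D$, so one of $z_k,w_l$ is free in $D$. Its equation \eqref{eq:side} at $P$ is $6/u=0$ or $q/v=0$, which is absurd. Hence $k=l$. The equations of $z_k$ and $w_k$ now give $u\ne v$ and $6/u=n/(u-v)=-q/v$. We rescale to $(u,v)=(6,-q)$.

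Lemma~\ref{lem:two} applies to $D'$, of size $(6,q)$, and to $D^*$, of size $(q,6)$. We translate the coordinate, and then its inverse, by functions that vanish at $P$, so as to centre these two sides. Each translation leaves the limits of the other side, and those of $z_k$ and $w_k$, unchanged. We obtain
\begin{equation}\label{eq:normal}
a=\tau_1x_a\ \ (a\in D'),\qquad z_k=6+o(1),\qquad w_k=-q+o(1),\qquad \frac1b=-\frac{\tau_2y_b}{6q}\ \ (b\in D^*).
\end{equation}
Here $\tau_1,\tau_2\in K^*$ vanish at $P$, and the limits $x_a(P)$ and $y_b(P)$ are in standard form. The map $\zeta\mapsto-6q/\zeta$, followed by the exchange of $z$ and $w$, preserves the form \eqref{eq:normal}. It exchanges $(D',\tau_1,x)$ with $(D^*,\tau_2,y)$.

Put $S=\sum_{j\in A\cup B}x_jy_j$, where $x_j$ and $y_j$ are the limits of the ends of $j$ in $D'$ and $D^*$. Only $A$ contributes. On $A$ both $x_j$ and $y_j$ run through $\pm\xi_+,\pm\xi_-$. Hence $|S|$ is one of $0$, $2(\xi_+^2\pm\xi_-^2)$, $4\xi_+\xi_-$, $(\xi_+\pm\xi_-)^2$ and $\xi_+^2-\xi_-^2$, that is,
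\begin{equation}\label{eq:S}
|S|\in\Big\{0,\ 300,\ \frac{600}{\sqrt7},\ \frac{900}{\sqrt{21}},\ 150\pm\frac{450}{\sqrt{21}},\ \frac{300}{\sqrt7}\Big\}.
\end{equation}

\emph{Step 2: the displacement of the means.} For $a\in D'$, equation \eqref{eq:force} reads
\begin{equation}\label{eq:pert}
\sum_{a'\in D'\setminus\{a\}}\frac{c(a,a')}{x_a-x_{a'}}=\tau_1\big(f_a+o(1)\big),
\end{equation}
with $f_a=\frac16$ for a $z$-end and $f_a=-\frac1q$ for a $w$-end. Let $\{1,2\}$ be the set $I$ of $D'$. Let $X_z$ be the sum of the functions $x_a$ over the $z$-ends of $D'$, and put $\mu_z=\frac12(x_{z_1}+x_{z_2})$. We define $X_w$ and $\mu_w$ in the same way.

The functions $d_t=x_{z_t}-x_{w_t}$, $t=1,2$, have the limits $\pm2n$. Summing \eqref{eq:pert} over the $z$-ends gives $-n(d_1+d_2)/(d_1d_2)=\tau_1(1+o(1))$. Hence
\[
\mu_z-\mu_w=\tfrac12(d_1+d_2)=\tau_1\big(2n+o(1)\big).
\]
Let $Q_r$ be the sum of the squares of the $r$ limits of one kind in standard form, and put $\chi_r=(rh_r^2-Q_r)/(r-1)$. By Lemma~\ref{lem:two},
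\[
(Q_2,\chi_2)=(2,0),\qquad (Q_3,\chi_3)=(18,\tfrac92),\qquad (Q_6,\chi_6)=(750,120).
\]
We multiply \eqref{eq:pert} by $(x_a-x_{z_1})(x_a-x_{z_2})$ and sum over the $z$-ends. The multiplier removes the terms with $c(z_t,w_t)$, and the left side becomes $5(X_z-6\mu_z)$. The right side is $\tau_1\big(\frac16(Q_6-6h_6^2)+o(1)\big)$. With the same computation for the $w$-ends, we obtain
\[
X_z-6\mu_z=\tau_1\Big(-\frac{\chi_6}6+o(1)\Big),\qquad X_w-q\mu_w=\tau_1\Big(\frac{\chi_q}q+o(1)\Big).
\]
A translation by $\tau_1X_w/q$ changes none of the limits in \eqref{eq:normal}, and makes $X_w\equiv0$. Then
\begin{equation}\label{eq:X}
\frac{X_z}6=\tau_1\Big(2n-\frac{\chi_6}{36}-\frac{\chi_q}{q^2}+o(1)\Big).
\end{equation}

\emph{Step 3: the Euler identity.} For the side $D'$, the vanishing of \eqref{eq:euler} says
\[
\sum_{a\in D',\,b\notin D'}c(a,b)\,\frac{a/b}{1-a/b}=0 .
\]
By \eqref{eq:X}, the ends $b=z_k$ and $b=w_k$ contribute
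\[
\frac{\tau_1X_z}{z_k}+\tau_1^2\Big(\frac{Q_6}{36}+\frac{Q_q}{q^2}+o(1)\Big)=\tau_1^2\big(\kappa+o(1)\big),\qquad
\kappa=2n+\frac{Q_6-\chi_6}{36}+\frac{Q_q-\chi_q}{q^2}.
\]
As in the derivation of \eqref{eq:obs}, the ends of $D^*$ contribute $\tau_1\tau_2(\lambda S+o(1))$, where $\lambda=n/(6q)$. Dividing by $\tau_1$, and then using the symmetry of Step~1, we find
\[
\big(\kappa+o(1)\big)\tau_1+\big(\lambda S+o(1)\big)\tau_2=0,\qquad
\big(\lambda S+o(1)\big)\tau_1+\big(\kappa+o(1)\big)\tau_2=0 .
\]
This linear system over $K$ has a nonzero solution, so its determinant vanishes. At $P$ this gives $|S|=\kappa/\lambda$. For $N=9$ we have $\kappa=34$ and $\lambda=\frac23$, so $|S|=51$. For $N=10$ we have $\kappa=37$ and $\lambda=\frac12$, so $|S|=74$. Neither number occurs in \eqref{eq:S}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

In each proof we assume that there are infinitely many critical configurations up to rotation. Lemma~\ref{lem:curve} gives a curve $C$, and Proposition~\ref{prop:balance} gives an essential cut on it.

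\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Lemma~\ref{lem:types} excludes $N\le8$, and Proposition~\ref{prop:eleven} excludes $N=11$. For $N=9$ and $N=10$, both sides of the cut are simple by Proposition~\ref{prop:chain}. Propositions~\ref{prop:32} and~\ref{prop:simple} then exclude every type in Table~\ref{tab:types}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Summing $L^+_{kl}=L^\infty_{kl}$ over all pairs gives
\[
\sum_{\text{essential cuts}}\ell\cdot\Big[\binom{|A|}2+\binom{|B|}2-|I||J|\Big]=0 .
\]
At an essential cut $|I|,|J|\ge2$, so $|A|+|B|\le3$ for $N\le7$. Each bracket is then at most $3-4<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Consider a partition $(A,B,I,J)$ of the indices with $I,J\ne\emptyset$. The expression $e(A)+e(B)-m(I)m(J)$ is an affine function of $m_N$. Since the other weights are positive, its slope is nonzero unless $A=\{N\}$ or $B=\{N\}$. We exclude the zeros of those functions that have nonzero slope. There are at most $4^N$ of them, and they lie in $\Q(m_1,\dots,m_{N-1})$.

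For any other $m_N$, Lemma~\ref{lem:cut}(a) shows that every essential cut has $A=\{N\}$ or $B=\{N\}$. In particular $L^\infty_{Nl}=0$ for all $l$. Take an essential cut, and choose its side so that $A=\{N\}$. Then $e(B)=m(I)m(J)>0$, so $|B|\ge2$. Hence there is $l\in B$ such that the pair $Nl$ is not antipodal. For this pair $L^-_{Nl}>0=L^\infty_{Nl}$, against Proposition~\ref{prop:balance}.
\end{proof}

\begin{remark}\label{rem:12}
For twelve equal weights, Lemma~\ref{lem:cut} leaves the single type $(5,0;2,5)$. It has $B=\emptyset$, so the inequality that settles $N=11$ gives nothing. One side is explicit, as in Lemma~\ref{lem:two}. On the other side five indices have both their ends, and we have not decided whether a solution of \eqref{eq:limit} there can satisfy \eqref{eq:obs}.
\end{remark}

\end{document}
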